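\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbf{K}}
\newcommand{\KA}{\mathbf{KA}}
\newcommand{\Ax}{\mathrm{A}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\spair}{\mathsf{pair}}
\newcommand{\stri}{\mathsf{tri}}
\newcommand{\sstep}{\mathsf{step}}
\newcommand{\sinp}{\mathsf{in}}

\title{A Kripke incomplete modal reduction principle}
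\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the completeness of normal modal logics axiomatized by modal reduction principles, that is, by formulae $Mp \to Np$ where $M$ and $N$ are strings of boxes and diamonds.
We prove that the extension of $\K$ by the single principle $\Diamond\Box\Diamond^8 p \to \Diamond\Box^{11} p$ is Kripke incomplete, and that it is incomplete even with respect to neighborhood frames and complete modal algebras.
We also prove that the set of formulae valid on its Kripke frames is not recursively enumerable.
Hence no effective addition of axioms or rules makes the logic complete with respect to those frames.
\end{abstract}

\section{Introduction}

A \emph{modal reduction principle} is a formula $Mp \to Np$, where $M$ and $N$ are finite strings of $\Box$ and $\Diamond$.
These formulae were investigated by Fitch \cite{Fitch} and van Benthem \cite{vB76}.
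They include the axioms $\mathrm{T}$, $\mathrm{D}$, $\mathrm{B}$, $4$ and $5$, as well as the McKinsey axiom $\Box\Diamond p \to \Diamond\Box p$.

There are several general completeness theorems for them.
Many reduction principles fall under Sahlqvist's theorem \cite{Sahlqvist}.
The McKinsey axiom does not, and it is not canonical \cite{Goldblatt}.
Nevertheless, Fine \cite{Fine75} proved the finite model property of the serial logics whose axioms have all their variables at the same modal depth, and this covers the McKinsey axiom.
Zakharyaschev \cite{Zak97} proved that every extension of $\mathbf{K4}$ by modal reduction principles has the finite model property.
He singled out the corresponding question for $\K$ as a major challenge of completeness theory (see also \cite[Problem 12.1]{CZ97} and \cite[Problem 6]{WZ07}).

Recent work on this question has concentrated on the axioms $\Box^n p \to \Box^m p$.
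Lyon and Ostropolski-Nalewaja \cite{LO} studied decidability for $n > m > 0$, and Knudstorp \cite{Knudstorp} proved the finite model property for $n > m > 1$.
Kurahashi and Sato \cite{KS} replaced $\K$ by the pure logic of necessitation $\mathbf{N}$.
They found that some of the resulting logics are incomplete, but that a single additional rule gives the finite frame property for all $m$ and $n$.

Over $\K$, the axioms $\Box^n p \to \Box^m p$ are Sahlqvist formulae, so their Kripke completeness is not in doubt.
For general reduction principles, even this weaker property is not covered by the results above.
Incomplete logics have been known since the work of Thomason \cite{Thomason74} and Fine \cite{Fine74}, and there are quite short incomplete axioms \cite{vB78}.
To our knowledge, however, no incomplete unimodal logic axiomatized by reduction principles was known.
This leads to the basic question about these axioms: is every extension of $\K$ by modal reduction principles Kripke complete?
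We show that the answer is negative, already for one axiom, and that the incompleteness cannot be repaired effectively.

In Section \ref{sec:KA}, we introduce the logic $\KA = \K \oplus \Diamond\Box\Diamond^8 p \to \Diamond\Box^{11} p$ and state the main theorem.
The axiom is automatically true close to a dead end, so it can be made to act only at selected points of a frame.
At such a point, it says that every set which meets all members of one family of sets includes a member of a second family.

In Section \ref{sec:problems}, we use this observation to associate a formula $\theta_\Pi$ with each finitely described coloring problem $\Pi$.
In Sections \ref{sec:sim} and \ref{sec:sim2}, we prove that $\neg\theta_\Pi$ is valid on the Kripke frames for $\KA$ exactly when every instance of $\Pi$ has a solution.
The different modal depths of the two sides of the axiom are essential here: they allow us to force the members of the two families to follow actual paths of the frame.

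In Section \ref{sec:incomplete}, we apply this simulation twice.
A problem which is always solvable, but not by finite or cofinite sets, shows that $\KA$ is incomplete with respect to complete modal algebras, and so with respect to Kripke frames and neighborhood frames.
An encoding of tilings shows that the logic of the Kripke frames for $\KA$ is not recursively enumerable.
Section \ref{sec:future} lists some remaining questions.

Several ingredients have predecessors.
General frames of finite and cofinite sets are a classical source of incompleteness (see \cite{vB78,CZ97}), and dead ends are commonly used as markers in modal simulations.
Non-colorability was expressed by modal axioms by Hughes \cite{Hughes} and by Goldblatt and Hodkinson \cite{GH}.
Our coloring problems are a variant of the locally checkable labelings of Naor and Stockmeyer \cite{NS}.

\section{Preliminaries}\label{sec:pre}

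We work in the propositional language with one modal operator $\Box$ and its dual $\Diamond$.
The least normal logic containing $\varphi$ is denoted by $\K \oplus \varphi$, and $\Box^{\le n}\varphi$ abbreviates $\bigwedge_{i \le n}\Box^i\varphi$.

\begin{definition}\leavevmode
\begin{itemize}
\item A \emph{general frame} is a triple $(V,R,\mathcal{P})$, where $R$ is a binary relation on a non-empty set $V$, and $\mathcal{P}$ is a field of subsets of $V$ closed under $X \mapsto R^{-1}(X)$. Members of $\mathcal{P}$ are called \emph{admissible}. Valuations take admissible values.
\item A \emph{Kripke frame} is a general frame in which all sets are admissible.
\item $R^n(v)$ is the set of points reached from $v$ in exactly $n$ steps. A point without successors is a \emph{dead end}.
\item A frame or a modal algebra is \emph{for $\varphi$} if $\varphi$ is valid in it. A modal algebra is \emph{complete} if all its subsets have joins.
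\end{itemize}
\end{definition}

The algebras of Kripke frames and of normal neighborhood frames are power set algebras, so they are complete.
We use the following three known results.

\begin{theorem}[See \cite{CZ97}]\label{thm:general}
Every theorem of $\K \oplus \varphi$ is valid on every general frame for $\varphi$.
Every non-trivial modal algebra is isomorphic to the algebra of admissible sets of some general frame.
\end{theorem}

\begin{theorem}[\cite{dBE,Katetov}]\label{thm:three}
For any function $f \colon W \to W$, there is a function $a \colon W \to \{0,1,2\}$ such that $a(f(x)) \ne a(x)$ whenever $f(x) \ne x$.
\end{theorem}

A \emph{tiling system} consists of a finite set of tiles, a horizontal and a vertical compatibility relation on it, and two tiles $t_0$ and $t_1$.
It \emph{tiles a rectangle} if, for some $m$ and $n$, tiles can be placed on $\{0,\ldots,m\} \times \{0,\ldots,n\}$ so that adjacent tiles are compatible, $t_0$ is at $(0,0)$, and $t_1$ is at $(m,n)$.
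The usual encoding of Turing machine computations by rows of tiles gives the following.

\begin{theorem}[See \cite{vEB}]\label{thm:tiling}
The set of tiling systems which tile a rectangle is $\Sigma^0_1$-complete.
\end{theorem}

We also need a notation for partitions.
Given a non-empty finite set $\{x_1,\ldots,x_n\}$, take fresh variables $q_1,\ldots,q_{n-1}$ and put
\[
\widehat{x_l} := q_l \land \bigwedge_{i<l}\neg q_i \quad (l<n), \qquad \widehat{x_n} := \bigwedge_{i<n}\neg q_i .
\]
In any model, each point satisfies exactly one of these formulae.
Conversely, any partition of a frame into $n$ admissible sets, some of which may be empty, is obtained in this way from a valuation.

\section{The logic $\KA$}\label{sec:KA}

Let $\KA := \K \oplus \Ax$, where $\Ax$ is the modal reduction principle
\[
\Ax: \quad \Diamond\Box\Diamond^8 p \to \Diamond\Box^{11} p .
\]
When $p$ is interpreted by a set $X$, the truth of $\Ax$ at a point $z$ means:
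\begin{quote}
if there is $v \in R(z)$ such that $X$ meets $R^8(u)$ for every $u \in R(v)$, then there is $v' \in R(z)$ such that $R^{11}(v') \subseteq X$.
\end{quote}

\begin{proposition}\label{prop:dead}
In each of the following cases, $\Ax$ is true at $z$ under every valuation.
\begin{enumerate}
\item Some successor of $z$ is a dead end.
\item Every successor of $z$ has a dead end as a successor. This includes the case that $z$ is a dead end.
\end{enumerate}
\end{proposition}
\begin{proof}
At a dead end, $\Box^{11}p$ is true and $\Diamond^8 p$ is false.
Hence the consequent of $\Ax$ is true in the first case, and the antecedent is false in the second.
\end{proof}

The rest of the paper is devoted to the proof of the following theorem.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item There is a formula which is valid in every complete modal algebra for $\Ax$ but is not a theorem of $\KA$.
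\item Let $L$ be a set of formulae. Suppose that $L$ contains every formula valid on all Kripke frames for $\Ax$, and that every member of $L$ is valid on all finite Kripke frames for $\Ax$. Then $L$ is $\Pi^0_1$-hard.
\end{enumerate}
\end{theorem}

\section{Coloring problems and the formula $\theta_\Pi$}\label{sec:problems}

\begin{definition}\leavevmode
\begin{itemize}
\item A \emph{coloring problem} $\Pi$ consists of a number $k \ge 2$, non-empty finite sets $\Sigma$ of \emph{inputs} and $\Gamma$ of \emph{colors}, a function $\iota \colon \Gamma \to \Sigma$, and sets $E_i(\gamma) \subseteq \Gamma$ for $1 \le i \le k$ and $\gamma \in \Gamma$.
\item An \emph{instance} of $\Pi$ is a non-empty set $W$ with functions $g_1,\ldots,g_k \colon W \to W$ and $\sigma \colon W \to \Sigma$.
\item A \emph{solution} is a function $c \colon W \to \Gamma$ such that, for all $x$ and $i$,
\[
\iota(c(x)) = \sigma(x) \quad\text{and}\quad c(g_i(x)) \in E_i(c(x)).
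\]
\item A \emph{general instance} is an instance together with a field $\mathcal{A}$ of subsets of $W$ which contains all sets $\sigma^{-1}(a)$ and is closed under $g_1^{-1},\ldots,g_k^{-1}$. A solution $c$ is \emph{admissible} if $c^{-1}(\gamma) \in \mathcal{A}$ for all $\gamma$.
\end{itemize}
\end{definition}

Fix a coloring problem $\Pi$.
We shall describe a frame through a finite set of \emph{sorts}.
Apart from a dead end, the frame alternates between \emph{nodes} and \emph{links}: a node sees its links, and a link sees nodes, called its \emph{targets}.
Each node sort is either \emph{plain} or a \emph{test}, and each link sort is either \emph{open} or \emph{guarded}.
Plain nodes and guarded links will see the dead end.

\begin{definition}[Node sorts]
For a node sort $s$, we write $s'$ for a new plain sort whose only target is $s$.
Only the finitely many primed sorts needed in this definition and the next are included.
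Below, $1 \le i \le k$, $a \in \Sigma$, $\gamma \in \Gamma$ and $A,B,C \subseteq \Gamma$.
\begin{enumerate}
\item The sort $\sw$ is plain and has the targets $\se_1,\ldots,\se_k$. Each $\se_i$ is plain and has the only target $\sw$.
\item For $s \in \{\sw,\se_i,\se_i'\}$, the sort $[s,A]$ is plain and has the only target $s'$. We call it a \emph{port} with the \emph{label} $A$.
\item The sort $\sinp(a)$ is plain and has the only target $[\sw,\iota^{-1}(a)]''$.
\item The following sorts are tests. Their targets are divided into two kinds.
\[
\begin{array}{l|l|l}
\text{test} & \text{open targets} & \text{guarded target} \\ \hline
\spair(i,A,B) & [\se_i,B]' & [\se_i',A]' \\
\stri(i,A,B,C) & [\se_i,B]'',\ [\sw,C]'' & \spair(i,A,B) \\
\sstep(i,\gamma) & [\se_j,B_j]'' \ \ (1 \le j \le k) & [\sw,\Gamma\setminus\{\gamma\}]''
\end{array}
\]
In the last row, $B_i = E_i(\gamma)$, and $B_j = \emptyset$ for $j \ne i$.
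\end{enumerate}
The target $\se_j$ of $\sw$ and the target $[\se_j,B_j]''$ of $\sstep(i,\gamma)$ are said to have \emph{direction} $j$. No other target has a direction.
\end{definition}

Figure \ref{fig:tri} shows the sorts which follow $\stri(i,A,B,C)$.
The sort $\sw$ will represent an element $x$ of an instance, and a port with the label $A$ will represent the statement $c(x) \in A$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.05cm,y=1.1cm,every node/.style={font=\small}]
\node (t) at (0,0) {$\stri$};
\node (a1) at (1,1) {$\spair$};
\node (a2) at (2,1) {$[\se_i',A]'$};
\node (a3) at (3,1) {$[\se_i',A]$};
\node (a4) at (4,1) {$\se_i''$};
\node (b1) at (1,0) {$[\se_i,B]''$};
\node (b2) at (2,0) {$[\se_i,B]'$};
\node (b3) at (3,0) {$[\se_i,B]$};
\node (b4) at (4,0) {$\se_i'$};
\node (b5) at (5,0) {$\se_i$};
\node (c1) at (1,-1) {$[\sw,C]''$};
\node (c2) at (2,-1) {$[\sw,C]'$};
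\node (c3) at (3,-1) {$[\sw,C]$};
\node (c4) at (4,-1) {$\sw'$};
\node (c5) at (5,-1) {$\sw$};
\draw[->,dashed] (t) -- (a1);
\draw[->,dashed] (a1) -- (a2);
\foreach \u/\v in {t/b1,t/c1,a1/b2,a2/a3,a3/a4,a4/b4,b1/b2,b2/b3,b3/b4,b4/b5,b5/c5,c1/c2,c2/c3,c3/c4,c4/c5}
  \draw[->] (\u) -- (\v);
\end{tikzpicture}
\caption{Each arrow is a path of length two through a link. Dashed arrows pass through guarded links.}
\label{fig:tri}
\end{figure}

\begin{definition}[The remaining sorts]\leavevmode
\begin{enumerate}
\item The set $\mathcal{C}$ of \emph{clause sorts} consists of all $\stri(i,A,B,C)$ with $A \cup B \cup C = \Gamma$, all $\sstep(i,\gamma)$, all $\sinp(a)$, and all $[s,\Gamma]'''$.
\item The set $\mathcal{D}$ of \emph{term sorts} consists of all $\stri(i,A,B,C)$ with $A \cap B \cap C = \emptyset$, and all $[s,\emptyset]'''$.
\item Each plain sort has one link sort of its own, which has the same targets. This link sort is guarded if its target is a test, and open otherwise.
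\item Each test in the table has two link sorts of its own: an open one with the open targets, and a guarded one with the guarded target.
\item There is one more test $\sr$. It has an open link sort $\sm$ with the targets $s'$ for $s \in \mathcal{C}$. For each $s \in \mathcal{D}$, it also has a guarded link sort $\lambda_s$ with the only target $s''$.
\item There is a sort $\sd$, which is neither a node sort nor a link sort.
\end{enumerate}
Let $\mathcal{S}$ be the set of all sorts.
For a node sort $s$, let $\Succ(s)$ consist of its link sorts, together with $\sd$ if $s$ is plain.
For a link sort $s$, let $\Succ(s)$ consist of its targets, together with $\sd$ if $s$ is guarded.
Let $\Succ(\sd) = \emptyset$.
\end{definition}

Note that every target of an open link sort is plain.

We use the partition formulae of Section \ref{sec:pre} for the three sets $\mathcal{S}$, $\Sigma$ and $\Gamma$, with disjoint sets of variables.
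Thus every point of a model has a sort, an input, and a color.

\begin{definition}
Let $\theta_\Pi := \widehat{\sr} \land \Box^{\le 20}(\theta_1 \land \theta_2)$, where
\begin{align*}
\theta_1 &:= \bigwedge_{s \in \mathcal{S}} \Bigl( \widehat{s} \to \Box \bigvee_{t \in \Succ(s)} \widehat{t} \ \land \bigwedge_{t \in \Succ(s)} \Diamond \widehat{t} \Bigr), \\
\theta_2 &:= \bigwedge_{a \in \Sigma} \bigl( \widehat{\sinp(a)} \to \Box^{10} \widehat{a} \bigr).
\end{align*}
Also let $\langle i \rangle \varphi := \Diamond^2(\widehat{\se_i} \land \Diamond^2(\widehat{\sw} \land \varphi))$ and
\[
\Sol_\Pi := \bigwedge_{\gamma \in \Gamma} \Bigl( \widehat{\gamma} \to \widehat{\iota(\gamma)} \land \bigwedge_{i=1}^{k} \Bigl( \langle i \rangle \top \to \langle i \rangle \bigvee_{\delta \in E_i(\gamma)} \widehat{\delta} \Bigr) \Bigr).
\]
\end{definition}

The formula $\theta_\Pi$ is computable from $\Pi$, and the variables for colors do not occur in it.

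For a node $y$, that is, a point whose sort is a node sort, we write $T(y)$ for the set of nodes in $R^2(y)$.
We write $T^n(y)$ for the iterations of $T$.
Clearly $T^n(y) \subseteq R^{2n}(y)$.

\section{The simulation of coloring problems}\label{sec:sim}

In this section and the next, we prove the following theorem.

\begin{theorem}\label{thm:sim}
For any coloring problem $\Pi$, the following are equivalent:
\begin{enumerate}
\item Every instance of $\Pi$ has a solution.
\item $\neg\theta_\Pi$ is valid on every Kripke frame for $\Ax$.
\end{enumerate}
\end{theorem}

Each implication is proved in a stronger form, which is needed later.
We begin with the construction of frames.

\begin{lemma}[(2 $\Rightarrow$ 1) of Theorem \ref{thm:sim}]\label{lem:build}
Suppose that a general instance of $\Pi$ has no admissible solution.
Then $\theta_\Pi$ is satisfiable in a general frame $\mathcal{F}$ for $\Ax$.
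If $\mathcal{A}$ is the power set of $W$, then $\mathcal{F}$ is a Kripke frame. If $W$ is finite, then $\mathcal{F}$ is finite.
\end{lemma}
\begin{proof}
We may assume that $\sigma$ is surjective.
Otherwise, add for each missing input a new element which has this input and is fixed by all $g_i$, and add its singleton to the field $\mathcal{A}$.
The new general instance has no admissible solution either.

The points of $\mathcal{F}$ are $\sr$, $\sm$, $\sd$, and all pairs $(x,s)$ with $x \in W$ and $s \in \mathcal{S} \setminus \{\sr,\sm,\sd\}$.
They have the evident sorts.
The relation $R$ is defined as follows.
\begin{itemize}
\item $(x,s)$ sees $\sd$ if $\sd \in \Succ(s)$.
\item For every other $t \in \Succ(s)$, the point $(x,s)$ sees $(x,t)$, except that it sees $(g_j(x),t)$ instead when $t$ is a target of direction $j$.
\item $\sr$ sees $\sm$ and all $(x,\lambda_s)$ with $s \in \mathcal{D}$.
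\item $\sm$ sees all $(x,s')$ with $s \in \mathcal{C}$, except that it sees $(x,\sinp(a)')$ only when $\sigma(x) = a$.
\end{itemize}
A set $X$ is admissible if every slice $X_s = \{x \mid (x,s) \in X\}$ belongs to $\mathcal{A}$.
Every slice of $R^{-1}(X)$ is a finite union of sets of the forms $X_t$, $g_j^{-1}(X_t)$ and $W$.
So $\mathcal{F}$ is a general frame, and the last two assertions of the lemma hold.

Give $(x,s)$ the input $\sigma(x)$, and give the other three points arbitrary inputs.
Then $\theta_1$ is true everywhere; for $\sm$, this uses the surjectivity of $\sigma$.
If $(x,\sinp(a))$ is reachable from $\sr$, then $\sigma(x) = a$ and $R^{10}(x,\sinp(a)) = \{(x,\sw)\}$.
Thus $\theta_\Pi$ is true at $\sr$.

It remains to show that $\Ax$ is valid on $\mathcal{F}$.
Plain nodes and guarded links see $\sd$, and all successors of an open link are plain nodes.
By Proposition \ref{prop:dead}, we only need to consider the tests.
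Since $\Box\Diamond^8 p$ is false at a guarded link, the antecedent of $\Ax$ can be witnessed at a test only by its open link.
In all the sets $R^8(u)$ and $R^{11}(v)$ computed below, the last step is taken from an open link, so these sets do not contain $\sd$.
We distinguish the following two cases.

\paragraph*{Case 1:} The test is $(x,s)$.

Let $v$ be its open link and $v'$ its guarded link. Following the targets gives this table.
\[
\begin{array}{l|l|l}
s & R^8(u) \text{ for } u \in R(v) & R^{11}(v') \\ \hline
\spair(i,A,B) & \{(x,\sw)\} & \{(x,\sw)\} \\
\stri(i,A,B,C) & \{(x,\se_i)\},\ \{(x,\sw)\} & \{(x,\se_i),(x,\sw)\} \\
\sstep(i,\gamma) & \{(g_j(x),\se_j)\} \ \ (1 \le j \le k) & \{(g_j(x),\se_j) \mid 1 \le j \le k\}
\end{array}
\]
In each row, a set which meets all the singletons in the middle column includes $R^{11}(v')$.
So $\Ax$ is true at $(x,s)$.

\paragraph*{Case 2:} The test is $\sr$.

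Suppose that $\Ax$ is false at $\sr$ when $p$ is interpreted by an admissible set $X$.
We have $R^8(x,s') = T^3(x,s)$ for $s \in \mathcal{C}$, and $R^{11}(x,\lambda_s) = T^3(x,s)$ for $s \in \mathcal{D}$.
Hence $X$ meets $T^3(x,s)$ whenever $\sm$ sees $(x,s')$, and $X$ includes no $T^3(x,s)$ with $s \in \mathcal{D}$.
We shall obtain an admissible solution from $X$.

Fix $x$ and $i$.
For $A \subseteq \Gamma$, let $\nu_0(A)$, $\nu_1(A)$ and $\nu_2(A)$ be the truth values, $0$ or $1$, of the statements
\[
(x,[\sw,A]) \in X, \qquad (x,[\se_i,A]) \in X, \qquad (x,[\se_i',A]) \in X,
\]
respectively.
The sorts $[s,\Gamma]'''$ and $[s,\emptyset]'''$ give $\nu_l(\Gamma) = 1$ and $\nu_l(\emptyset) = 0$ for all $l$.
The sorts $\stri(i,A,B,C)$ give the following.
\begin{enumerate}
\item[(a)] If $A \cup B \cup C = \Gamma$, then one of $\nu_2(A)$, $\nu_1(B)$, $\nu_0(C)$ is $1$.
\item[(b)] If $A \cap B \cap C = \emptyset$, then one of $\nu_2(A)$, $\nu_1(B)$, $\nu_0(C)$ is $0$.
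\end{enumerate}
Put a set and its complement in two of the three positions, and put $\emptyset$ in (a) and $\Gamma$ in (b) in the remaining position.
This shows that $\nu_l(A) = 1 - \nu_{l'}(\Gamma \setminus A)$ whenever $l \ne l'$.
Since there are three indices, the functions $\nu_0,\nu_1,\nu_2$ are one and the same function $\nu$, and $\nu(\Gamma \setminus A) = 1 - \nu(A)$.
If $\nu(A) = \nu(B) = 1$ and $A \cap B \subseteq C$, then (b) applied to $A$, $B$, $\Gamma \setminus C$ gives $\nu(C) = 1$.
Thus $\{A \mid \nu(A) = 1\}$ is an ultrafilter on the finite set $\Gamma$.
It does not depend on $i$, because $\nu_0$ does not.

Let $c(x)$ be the color which generates this ultrafilter.
For every port sort $[s,A]$, we have shown that
\[
(x,[s,A]) \in X \iff c(x) \in A .
\]
In particular, $c^{-1}(\gamma)$ is a slice of $X$, and so belongs to $\mathcal{A}$.
The clause sort $\sinp(\sigma(x))$ gives $\iota(c(x)) = \sigma(x)$.
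Finally, $X$ meets
\[
T^3(x,\sstep(i,c(x))) = \{(x,[\sw,\Gamma\setminus\{c(x)\}])\} \cup \{(g_j(x),[\se_j,B_j]) \mid 1 \le j \le k\}.
\]
The only member of this set which can lie in $X$ is $(g_i(x),[\se_i,B_i])$.
Hence $c(g_i(x)) \in B_i = E_i(c(x))$.
So $c$ is an admissible solution, which is a contradiction.
\end{proof}

\section{The simulation of coloring problems, continued}\label{sec:sim2}

We now consider an arbitrary frame for $\Ax$ which satisfies $\theta_\Pi$.
Here a point may have many successors of the same sort, and paths which merge in the frame of Lemma \ref{lem:build} need not merge.
The proof of the next lemma shows that the instances of $\Ax$ at the tests compensate for this.

\begin{lemma}\label{lem:refute}
Consider a model on a general frame for $\Ax$.
If $\Sol_\Pi$ is true at every point, then $\theta_\Pi$ is false at every point.
\end{lemma}
\begin{proof}
Suppose that $\theta_\Pi$ is true at $z_0$.
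All points considered below are at distance at most $20$ from $z_0$.
So the successors of such a point of sort $s$ have exactly the sorts in $\Succ(s)$, and the sorts occurring in $T(y)$ are exactly the targets of the sort of $y$.
All sets defined below are defined by formulae, and hence are admissible.
The validity of $\Ax$ gives the following for every test $z$ under consideration and every admissible set $Q$.
\begin{itemize}
\item[($*$)] If $z$ has an open link $v$ such that $T^4(u)$ meets $Q$ for every $u \in R(v)$, then $z$ has a link $v'$ such that $T^5(u) \subseteq Q$ for every node $u \in R(v')$.
\end{itemize}

Let $y$ be a port of sort $[s,A]$.
The \emph{worlds} of $y$ are the points of sort $\sw$ reached from $y$ in exactly $4$, $6$ or $8$ steps, according as $s$ is $\sw$, $\se_i$ or $\se_i'$.
They form the non-empty set $T^2(y)$, $T^3(y)$ or $T^4(y)$, respectively.
Let
\[
X := \{ y \mid y \text{ is a port, and some world of } y \text{ has its color in the label of } y \}.
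\]
We show that $\Ax$ is false at $z_0$ when $p$ is interpreted by $X$.

\begin{claim}\label{cl:tri}
Let $z$ have sort $\stri(i,A,B,C)$ and distance at most $6$ from $z_0$.
If $A \cup B \cup C = \Gamma$, then $T^3(z)$ meets $X$.
If $A \cap B \cap C = \emptyset$, then $T^3(z) \not\subseteq X$.
\end{claim}
\begin{proof}[Proof of the claim]
The set $T^3(z)$ consists of ports of the sorts $[\se_i',A]$, $[\se_i,B]$ and $[\sw,C]$.
If the first assertion fails, let $D_2,D_1,D_0$ be the complements of $A,B,C$.
If the second fails, let them be $A,B,C$.
In both cases $D_2 \cap D_1 \cap D_0 = \emptyset$, and every port in $T^3(z)$ of the three sorts has a world with color in $D_2$, $D_1$ and $D_0$, respectively.

Let $Q$ consist of all points of sort $\se_i$, and all points of sort $\sw$ with color in $D_0$.
Take an open link $v$ of $z$, and let $u \in R(v)$.
If $u$ has sort $[\se_i,B]''$, then $T^4(u)$ is a non-empty set of points of sort $\se_i$.
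If $u$ has sort $[\sw,C]''$, then $T^4(u)$ contains the worlds of the ports in $T^2(u)$.
In either case $T^4(u)$ meets $Q$, so ($*$) gives a link $v'$.

This link is not open.
Otherwise it sees a node $u$ of sort $[\sw,C]''$, and $T^5(u)$ contains points of all the sorts $\se_1,\ldots,\se_k$.
Since $k \ge 2$, some of them are outside $Q$.
Thus $v'$ is guarded, and it sees a node $z'$ of sort $\spair(i,A,B)$ with $T^5(z') \subseteq Q$.
In particular, all worlds of all ports of sort $[\se_i,B]$ in $T^2(z')$ have colors in $D_0$.

Next, let $Q'$ be the set of points of sort $\sw$ with color in $D_0 \cap D_1$.
Let $u$ be a successor of an open link of $z'$, and take $y \in T(u)$.
Then $y$ is a port of sort $[\se_i,B]$ in $T^2(z') \subseteq T^3(z)$.
It has a world with color in $D_1$, and this color also lies in $D_0$.
Hence $T^4(u)$ meets $Q'$, and ($*$) gives a link $v''$ of $z'$.

Again this link is not open, since $T^5(u)$ contains a point of sort $\se_1$ when $u$ has sort $[\se_i,B]'$.
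So $v''$ sees a node $u$ of sort $[\se_i',A]'$ with $T^5(u) \subseteq Q'$.
A port in $T(u)$ belongs to $T^3(z)$, so it has a world with color in $D_2$.
This world lies in $T^5(u)$.
Its color is therefore in $D_2 \cap D_1 \cap D_0$, a contradiction.
\end{proof}

\begin{claim}\label{cl:step}
Let $z$ have sort $\sstep(i,\gamma)$ and distance at most $4$ from $z_0$.
Then $T^3(z)$ meets $X$.
\end{claim}
\begin{proof}[Proof of the claim]
Suppose otherwise.
Let $Q$ be the set of all points $e$ such that, for some $j$, the sort of $e$ is $\se_j$ and no point of sort $\sw$ in $R^2(e)$ has its color in $B_j$.

Let $u$ be a successor of an open link of $z$, say of sort $[\se_j,B_j]''$, and take a port $y \in T^2(u)$.
Since $y \notin X$, no world of $y$ has its color in $B_j$.
This means that $T^2(y) \subseteq Q$, so $T^4(u)$ meets $Q$.
Now ($*$) gives a link $v'$.
It is not open, since $T^5(u)$ consists of points of sort $\sw$ when $u$ has sort $[\se_j,B_j]''$.

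Hence $v'$ sees a node $u$ of sort $[\sw,\Gamma\setminus\{\gamma\}]''$ with $T^5(u) \subseteq Q$.
Take a port $y \in T^2(u)$ and a world $x$ of $y$.
Since $y \notin X$, the color of $x$ is $\gamma$.
Also $\langle i \rangle \top$ is true at $x$.
By $\Sol_\Pi$, there is $e \in T(x)$ of sort $\se_i$ such that some point of sort $\sw$ in $R^2(e)$ has its color in $E_i(\gamma) = B_i$.
Then $e \notin Q$, although $e \in T(x) \subseteq T^5(u)$.
This is a contradiction.
\end{proof}

The remaining clause sorts and term sorts are simpler.
Every port with the label $\Gamma$ is in $X$, and no port with the label $\emptyset$ is.
If $z$ has sort $\sinp(a)$, then the worlds of the ports in $T^3(z)$ lie in $R^{10}(z)$.
They have the input $a$ by $\theta_2$, so their colors lie in $\iota^{-1}(a)$ by $\Sol_\Pi$.
Hence these ports are in $X$.

Take a successor $v$ of $z_0$ of sort $\sm$.
Every $u \in R(v)$ has sort $s'$ for some $s \in \mathcal{C}$, so $T(u)$ contains a node $z$ of sort $s$.
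We have shown that $T^3(z)$ meets $X$, and so $T^4(u)$ meets $X$.
By ($*$), there is a link $v'$ of $z_0$ such that $T^5(u) \subseteq X$ for every node $u \in R(v')$.

If $v'$ has sort $\sm$, take any $u \in R(v')$.
Then $T^5(u)$ is a non-empty set of targets of ports.
These are not ports, so $T^5(u) \not\subseteq X$.
If $v'$ has sort $\lambda_s$ with $s \in \mathcal{D}$, then it sees a node $u$ of sort $s''$, and $T^2(u)$ contains a node $z$ of sort $s$.
We have shown that $T^3(z) \not\subseteq X$, so again $T^5(u) \not\subseteq X$.
Both cases are contradictory.
\end{proof}

\begin{lemma}[(1 $\Rightarrow$ 2) of Theorem \ref{thm:sim}]\label{lem:kripke}
If every instance of $\Pi$ has a solution, then $\neg\theta_\Pi$ is valid on every Kripke frame for $\Ax$.
\end{lemma}
\begin{proof}
Take such a frame $(V,R)$ and a valuation of the variables of $\theta_\Pi$.
We define an instance on $V$.
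Let $\sigma(x)$ be the input of $x$.
If $\langle i \rangle \top$ is true at $x$, choose $e \in R^2(x)$ of sort $\se_i$ and $g_i(x) \in R^2(e)$ of sort $\sw$.
Otherwise let $g_i(x) = x$.
Take a solution $c$ of this instance, and interpret the variables for colors so that each $x$ has the color $c(x)$.
Then $\Sol_\Pi$ is true everywhere.
By Lemma \ref{lem:refute}, $\theta_\Pi$ is false everywhere.
\end{proof}

This completes the proof of Theorem \ref{thm:sim}.

\section{The incompleteness of $\KA$}\label{sec:incomplete}

We are now in a position to prove the two clauses of Theorem \ref{thm:main}.
For the first, we use a problem in which a bit has to be copied along paths of unbounded length.

\begin{lemma}[Clause 1 of Theorem \ref{thm:main}]
There is a coloring problem $\Pi$ such that $\neg\theta_\Pi$ is valid in every complete modal algebra for $\Ax$, but $\KA \nvdash \neg\theta_\Pi$.
\end{lemma}
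\begin{proof}
Let $k = 2$, $\Sigma = \{0,1,*\}$ and $\Gamma = \{(0,0),(1,1),(*,0),(*,1)\}$, and let $\iota$ be the first projection.
We call the second component of a color its \emph{bit}.
Let $E_1(*,\varepsilon)$ be the set of colors with the bit $\varepsilon$, and let all other sets $E_i(\gamma)$ be $\Gamma$.
Thus a solution gives the bit $\varepsilon$ to each element with the input $\varepsilon \in \{0,1\}$, and gives each element $x$ with the input $*$ the same bit as $g_1(x)$.

Consider the instance $W = \mathbb{N} \times \{0,1\}$ with
\[
g_1(n,\varepsilon) = (\max(n-1,0),\varepsilon), \qquad g_2 = \mathrm{id}, \qquad
\sigma(n,\varepsilon) = \begin{cases} \varepsilon & \text{if } n = 0, \\ * & \text{if } n > 0. \end{cases}
\]
The finite and cofinite subsets of $W$ make it a general instance, since $g_1$ is finite-to-one.
In any solution, the set of elements with the bit $1$ is $\mathbb{N} \times \{1\}$, which is neither finite nor cofinite.
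So there is no admissible solution.
By Lemma \ref{lem:build} and Theorem \ref{thm:general}, we get $\KA \nvdash \neg\theta_\Pi$.

Now take a non-trivial complete modal algebra for $\Ax$ and a valuation of the variables of $\theta_\Pi$.
We identify formulae with their values.
By the Knaster--Tarski theorem, there is an element $b$ such that
\[
b = \widehat{1} \lor (\widehat{*} \land \langle 1 \rangle b).
\]
Interpret the variables for colors so that the four colors have the values $\widehat{0}$, $\widehat{1}$, $\widehat{*} \land \neg b$ and $\widehat{*} \land b$, in the order listed above.
The join of the colors with the bit $1$ is $b$.
We have $\widehat{*} \land b \le \langle 1 \rangle b$, and
\[
\widehat{*} \land \neg b \land \langle 1 \rangle \top \ \le\ \neg\langle 1 \rangle b \land \langle 1 \rangle \top \ \le\ \langle 1 \rangle \neg b .
\]
The other requirements of $\Sol_\Pi$ hold trivially, so its value is the top element.
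Represent the algebra by a general frame, using Theorem \ref{thm:general}.
Lemma \ref{lem:refute} then shows that the value of $\theta_\Pi$ is the bottom element.
\end{proof}

For the second clause, it is convenient to allow conditions which look more than one step ahead.
For a word $u = i_1 \cdots i_l$ over $\{1,\ldots,k\}$, write $xu$ for $g_{i_l}(\cdots g_{i_1}(x)\cdots)$.
Suppose that we ask for a function $f$ from $W$ to a finite set $Y$, subject at each $x$ to a fixed condition on the \emph{window}
\[
\bigl( (\sigma(xu), f(xu)) \bigr)_{|u| \le r},
\]
and suppose that at least one window satisfies the condition.
This request can be effectively written as a coloring problem.
The colors are the permitted windows, $\iota(\gamma)$ is the first component of $\gamma$ at the empty word, and $\delta \in E_i(\gamma)$ means that $\delta(u) = \gamma(iu)$ for all $|u| < r$.
Indeed, the windows of a function $f$ as requested form a solution.
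Conversely, for any solution $c$, induction on $|u|$ shows that $c(x)(u)$ is the value of $c(xu)$ at the empty word.
So the second components of these values form a function $f$ as requested.

\begin{lemma}\label{lem:tiling}
From a tiling system, we can compute a coloring problem $\Pi$ with the following properties.
\begin{enumerate}
\item If the system tiles a rectangle, then some finite instance of $\Pi$ has no solution.
\item If the system tiles no rectangle, then every instance of $\Pi$ has a solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k = 3$, and write $h$, $v$, $b$ for $g_1$, $g_2$, $g_3$.
An input consists of a tile and two marks, \emph{right} and \emph{top}, each of which may be present or absent.
A \emph{move} goes from $x$ to $h(x)$ if $x$ is not marked right, and from $x$ to $v(x)$ if $x$ is not marked top.
Let $f_1(x) = b(v(h(x)))$ and $f_2(x) = h(v(b(x)))$.
We call $x$ \emph{faulty} if one of the following holds.
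\begin{enumerate}
\item[(i)] $x$ is not marked right, and either the tiles of $x$ and $h(x)$ are not horizontally compatible, or exactly one of $x$ and $h(x)$ is marked top.
\item[(ii)] $x$ is not marked top, and either the tiles of $x$ and $v(x)$ are not vertically compatible, or exactly one of $x$ and $v(x)$ is marked right.
\item[(iii)] $x$ has both marks, and its tile is not $t_1$.
\item[(iv)] $x$ has neither mark, and $f_1(x) \ne x$ or $f_2(z) \ne z$, where $z = v(h(x))$.
\end{enumerate}
If $x$ has neither mark and is not faulty, then $b(z) = x$, and so
\begin{equation}\label{eq:commute}
h(v(x)) = f_2(z) = z = v(h(x)).
\end{equation}

Condition (iv) cannot be read off from a window, so we ask for a certificate.
Given $a_1,a_2 \colon W \to \{0,1,2\}$, we call $x$ \emph{visibly faulty} if (i), (ii) or (iii) holds, or else $x$ has neither mark and
\[
a_1(f_1(x)) \ne a_1(x) \quad\text{or}\quad a_2(f_2(z)) \ne a_2(z).
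\]
A visibly faulty element is faulty.
The problem $\Pi$ asks for $a_1$, $a_2$ and a set $Z \subseteq W$ such that:
\begin{enumerate}
\item[(a)] every element with the tile $t_0$ is in $Z$;
\item[(b)] every element of $Z$ is visibly faulty or has a move into $Z$.
\end{enumerate}
This is a condition on windows with $r = 5$.
It is satisfied by any window in which no element is marked and all elements are in $Z$.

\medskip
1. Suppose that $\{0,\ldots,m\} \times \{0,\ldots,n\}$ is tiled as required, and let $W$ be this rectangle.
Mark the last column right and the last row top.
Let $h$, $v$ and $b$ add $(1,0)$, $(0,1)$ and $(-1,-1)$, respectively, when the result is in $W$, and let them be the identity otherwise.
No element is faulty.
So (a) and (b) would give an infinite sequence of moves from $(0,0)$.
This is impossible, because each move increases the sum of the coordinates.

\medskip
2. Suppose that the system tiles no rectangle, and take any instance.
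Choose $a_1$ and $a_2$ by applying Theorem \ref{thm:three} to $f_1$ and $f_2$.
Then every faulty element is visibly faulty.
Let $Z$ be the set of elements from which there is an infinite sequence of moves, or a finite and possibly empty sequence of moves ending at a faulty element.
Then (b) holds.

Suppose that (a) fails at $x_0$.
Then no element reachable from $x_0$ by moves is faulty, and all sequences of moves from $x_0$ are finite.
Let $m$ be least such that $h^m(x_0)$ is marked right, and let $n$ be least such that $v^n(x_0)$ is marked top.
Put $x_{i,j} = v^j(h^i(x_0))$ for $i \le m$ and $j \le n$.
We show the following by induction on $j$, for all $i \le m$:
\begin{itemize}
\item $x_{i,j}$ is reachable from $x_0$ by moves;
\item $x_{i,j}$ is marked right iff $i = m$;
\item $h(x_{i,j}) = x_{i+1,j}$ if $i < m$;
\item $x_{i,j}$ is marked top iff $j = n$.
\end{itemize}
The first three statements are immediate for $j = 0$.
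They pass from $j < n$ to $j+1$ by the definition of a move, the failure of (ii), and (\ref{eq:commute}), respectively.
For each $j$, the last statement holds for $i = 0$ by the choice of $n$, and it extends to all $i$ by the first three statements and the failure of (i).

Since (i), (ii) and (iii) fail at all $x_{i,j}$, their tiles form a tiling of a rectangle with $t_0$ at $(0,0)$ and $t_1$ at $(m,n)$.
This contradicts the assumption, so (a) holds.
\end{proof}

\begin{proof}[Proof of Clause 2 of Theorem \ref{thm:main}]
Given a tiling system, compute $\Pi$ by Lemma \ref{lem:tiling}.
If the system tiles no rectangle, then $\neg\theta_\Pi \in L$ by Lemma \ref{lem:kripke}.
If it tiles a rectangle, then $\theta_\Pi$ is satisfiable in a finite Kripke frame for $\Ax$ by Lemma \ref{lem:build}, and so $\neg\theta_\Pi \notin L$.
By Theorem \ref{thm:tiling}, $L$ is $\Pi^0_1$-hard.
\end{proof}

\begin{corollary}
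The logic $\KA$ is incomplete with respect to Kripke frames and with respect to neighborhood frames.
In particular, it lacks the finite model property.
\end{corollary}

\begin{corollary}
The set of formulae valid on all Kripke frames for $\Ax$ is not recursively enumerable.
Consequently, every recursively enumerable normal logic which has the same Kripke frames as $\KA$ is Kripke incomplete.
\end{corollary}

\section{Future Work}\label{sec:future}

We have shown that the completeness theorems for reduction principles over $\mathbf{K4}$ have no counterpart over $\K$.
Our proof depends on dead ends, and we have not tried to minimize the exponents in $\Ax$.

\begin{problem}
Is there a Kripke incomplete logic which is axiomatized by modal reduction principles and contains $\Diamond\top$?
What is the shortest Kripke incomplete modal reduction principle?
\end{problem}

Theorem \ref{thm:main} gives a lower bound for the logic of the Kripke frames for $\Ax$, but says nothing about the decidability of $\KA$ itself.
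Also, Thomason \cite{Thomason75} reduced second-order logic to consequence over the frames of a single modal formula, and we do not know whether a reduction principle can play the role of that formula.

\begin{problem}
Is $\KA$ decidable?
Is full second-order validity reducible to validity on the Kripke frames for a single modal reduction principle?
\end{problem}

Finally, van Benthem \cite{vB76} gave a syntactic description of the reduction principles which are first-order definable.
It is natural to ask for an analogue.

\begin{problem}
Is it decidable, given $M$ and $N$, whether $\K \oplus Mp \to Np$ is Kripke complete?
\end{problem}

\end{document}
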